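\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm }
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Kb}{\overline K}
\newcommand{\Qur}{\mathbb{Q}_p^{ur}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{{\cal X}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cO}{{\cal O}}

\begin{document}
\title{Punctured tubes and Vologodsky's canonical parallel translation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vologodsky equipped the unipotent de Rham fundamental groupoid of a smooth variety over a $p$-adic field with operators $\phi$ and $N$, proved the Monodromy Conjecture for it, and deduced that unipotent connections have a canonical parallel translation. We prove these results, in all dimensions and for arbitrary reduction, without logarithmic crystals or period rings. The operators come from two self-maps of one explicit ringed space, which is compared with the variety by means of Laurent series. A polarization reduces the Monodromy Conjecture to $H^1$ of a curve.
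\end{abstract}

\tableofcontents

\section{Introduction}

{\bf 1.1. Notation.} We fix a prime $p$ and an algebraic closure $\Kb$ of $\mathbb{Q}_p$. The valuation $v$ and the logarithm on $\Kb^*$ are normalized by $v(p)=1$ and $\log p=0$. We put $Log\,z=\log z+\ell\, v(z)$, where $\ell$ is a variable. A finite extension $K\subset\Kb$ of $\mathbb{Q}_p$ has ring of integers $\cO_K$, residue field $k$ and maximal unramified subfield $K_0$. The Frobenius of $\Qur$ is $\sigma$. Varieties are separated and of finite type.

{\bf 1.2.} Let $X$ be a smooth connected variety over $\Kb$. An integrable connection is {\it unipotent of level} $r$ if it has a filtration of length $r$ with trivial quotients. Write $\Pi^{DR}_r(X;x,x')$ for the space of morphisms between the fiber functors at $x$ and $x'$ on such connections. These spaces form a linear category $\Pi^{DR}_r(X)$ with set of objects $X(\Kb)$. Let $I$ be the kernel of the projection to $\Pi_1^{DR}=\Kb$.

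We fix an isomorphism $\Kb\simeq\mathbb{C}$. Then $\Pi_r^{DR}(X)$ is the linear span of the fundamental groupoid of $X(\mathbb{C})$ modulo $I^r$ ([De], \S 10). In particular $I/I^2=H_1(X)$ for $r\geq 2$. A dominant morphism is surjective on $H_1$, hence on every $\Pi_r^{DR}$.

{\bf 1.3.} Let $V$ be a finite-dimensional $\Qur$-space with a $\sigma$-linear bijection $\phi$. Choose a $\phi$-stable form of $V$ over an unramified field of finite degree $f$. The generalized eigenspaces of $\phi^f$ for the $p^f$-Weil numbers of weight $i$ span a subspace $V^{(i)}\subset V$, which is independent of the form. Vectors fixed by $\phi$ lie in $V^{(0)}$. An operator $N$ with $N\phi=p\phi N$ lowers weights by $2$. We call $V$ {\it pure of weight} $n$ if $V=\bigoplus V^{(i)}$ and $N^i:V^{(n+i)}\to V^{(n-i)}$ is bijective for all $i\geq0$. This says that $N$ and the grading extend to an action of $\mathfrak{sl}_2$, so tensor products of pure modules are pure.

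We shall prove the following three results of [Vo].

{\bf 1.4. Theorem 1.} {\it The space $\Pi^{DR}_r(X;x,x')$ has a canonical $\Qur$-form $\Pi_r(X;x,x')$, equipped with a $\sigma$-linear bijection $\phi$, a nilpotent operator $N$ such that $N\phi=p\phi N$, and a filtration $W_\bullet$ by submodules. With respect to composition, $\phi$ and $W_\bullet$ are multiplicative and $N$ is a derivation. These data are compatible with change of $r$, with morphisms of varieties and with Galois conjugation. The module $gr^W_{-n}$ is pure of weight $-n$.}

{\bf 1.5. Theorem 2.} {\it Let $j:X\hookrightarrow\overline X$ be a smooth compactification whose boundary is a simple normal crossings divisor. There is a unique $C=(C_r)\in\varprojlim\Pi_r(X;x,x')$ such that
$$C_1=1,\qquad \phi C=C,\qquad N^{r-1}j_*C_r=0\quad(r\geq2).$$
The third condition may be replaced by: $N^aC_r\in W_{-a-1}$ for all $a,r\geq1$.}

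{\bf 1.6. Theorem B.} {\it Let $X$ be a smooth geometrically connected variety over $K$, and let $x,x'\in X(K)$. Then $C_{x,x'}=\exp(\ell N)C$ is defined over $K$. It gives isomorphisms
$$C_{x,x'}(E):\;E_x\otimes_KK[\ell]\simeq E_{x'}\otimes_KK[\ell],$$
natural in the unipotent connection $E$ and compatible with the unit, tensor products and duals. Moreover:

1) $C_{x',x''}\circ C_{x,x'}=C_{x,x''}$.

2) $C_{x,x'}(E)$ is locally analytic and horizontal in $x$ and $x'$.

3) $f_*C_{x,x'}=C_{f(x),f(x')}$ for every morphism $f$.

4) $C_{x,x'}$ is unchanged by finite extension of $K$.

5) Let $f$ be an invertible function, and let $E$ have a basis with $\nabla e_{-1}=0$, $\nabla e_0=e_{-1}\,df/f$. Then $C_{x,x'}$ fixes $e_{-1}$ and sends $e_0$ to $e_0+(Log\,f(x)-Log\,f(x'))e_{-1}$.

6) If $X$ is proper, $r\geq1$ and $E$ has level $r+1$, then $(d/d\ell)^rC_{x,x'}(E)=0$.}

{\bf 1.7.} The idea is as follows. We embed a semi-stable model of $X$ in a smooth toric variety, in such a way that the uniformizer is the restriction of a monomial $t$. Let $\cT$ be the tube of the special fiber, with the boundary divisors removed. Raising coordinates to the $p$-th power is a self-map of $\cT$. After adjoining $u=\log t$ we also have the translation of $u$. Expansion in Laurent series shows that $\cT[u]$ and $X$ have the same de Rham cohomology, hence the same unipotent connections. So the two self-maps act on $\Pi_r^{DR}(X)$. No crystals have to be glued, and no finiteness or base change theorem is needed.

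For purity, we write $gr^W\Pi_r$ as a quotient of a pure free algebra. The kernel is a Hodge substructure, so a polarization is non-degenerate on it. This forces its Frobenius weights to be symmetric, which suffices. The argument replaces the formality theorem and Mokrane's theorem on surfaces used in [Vo].

{\bf 1.8.} Apart from standard algebraic and rigid geometry, we quote four results, each stated where it is used. They are de Jong's alteration theorem, Kiehl's comparison of algebraic and analytic de Rham cohomology, the description of $H^1$ of a wide open curve (with Weil's bound), and the mixed Hodge structure on the complex fundamental group.

{\bf 1.9.} Frobenius-invariant paths go back to Coleman [Co] and Besser [Be]. From [Vo] we keep the characterization of $C$, the fiber functors built on Coleman's logarithms, and the use of alterations and descent. The shortest earlier treatment of purity and of $C$ that we know is by Betts and Litt [BL]. Our generators of $gr^W$ appear there, and 6.1 is a form of the linear algebra in [Vo] and [BL]. That approach obtains $\phi$ and $N$ from the fact that the \'etale groupoid is de Rham (see [DN], [Bet]) and from the $p$-adic monodromy theorem. Local constancy of the resulting structure is proved in [Bet] with the logarithmic Riemann--Hilbert correspondence and a theorem of Shimizu.

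The variable $u$ comes from Kim and Hain [KH1], who also proved a Hyodo--Kato theorem for homotopy types [KH2]. The Hyodo--Kato map was constructed by specializing $u$ by Ertl and Yamada [EY], [Ya], following Gro\ss e-Kl\"onne's study of tubes of strata [GK]. Proposition \ref{tube} is a version of their isomorphism, for which we give a direct proof. Katz and Litt [KL] treat curves with logarithmic isocrystals.

The comparison with the \'etale groupoid in the second part of [Vo] (Theorem A there) is independent of the results above and is not considered. We do not need, and do not prove, that our operators coincide with the log crystalline ones.

\section{Two lemmas on de Rham cohomology}

{\bf 2.1.} By a {\it space} $S$ we mean a smooth algebraic or rigid variety whose structure sheaf may have been enlarged to a polynomial ring ${\cal A}=\cO[\log f_1,\dots,\log f_b]$. Here the $f_i$ are invertible functions, and the $\log f_i$ are formal variables with differentials $df_i/f_i$. We write $H^*(S)$ for the hypercohomology of ${\cal A}\otimes\Omega^\bullet$. A unipotent connection on $S$ is an iterated extension of copies of $({\cal A},d)$ among ${\cal A}$-modules with integrable connection.

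\begin{lemma}\label{equiv}
If $S'\to S$ induces an isomorphism on $H^*$, then pull-back is an equivalence on unipotent connections of level $r$.
\end{lemma}
\begin{proof}
By the five lemma, pull-back is bijective on cohomology with coefficients in any unipotent connection. The groups $Hom(E,G)$ and $Ext^1(E,G)$ are $H^0$ and $H^1$ of $E^*\otimes G$. The first gives full faithfulness. The second gives essential surjectivity, by induction on $r$.
\end{proof}

We also note that morphisms between fiber functors commute with finite extension of the ground field, because a connection over the larger field is a quotient of the base change of its restriction of scalars.

{\bf 2.2.} Let $V$ be a smooth separated rigid variety, and let $z_1,\dots,z_{a+c}$ be the coordinates on $\Gm^a\times\mathbb{A}^c$. Let $U\subset V\times\Gm^a\times\mathbb{A}^c$ be defined by finitely many strict inequalities $v(gz^m)>\lambda$, with $g\in\cO(V)^*$, $m\in\mathbb{Z}^a\times\mathbb{N}^c$ and $\lambda\in\mathbb{Q}$. Assume that $U$ contains $V\times\{z_0\}$ for some $\Kb$-point $z_0$ with non-zero coordinates.

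\begin{lemma}\label{poincare}
For $0\leq b\leq a$ the natural map
$$H^*(V)\otimes\bigwedge\Big\langle\frac{dz_{b+1}}{z_{b+1}},\dots,\frac{dz_a}{z_a}\Big\rangle\longrightarrow H^*(U[\log z_1,\dots,\log z_b])$$
is an isomorphism.
\end{lemma}
\begin{proof}
By the \v Cech spectral sequence we may assume that $V$ is affinoid. Exhaust $U$ by the affinoids $U_n$, $n\gg0$, on which $v(gz^m)\geq\lambda+1/n$, all $v(z_i)\geq-n$, and $v(z_i)\leq n$ for $i\leq a$. A form on $U_n$ has a Laurent expansion $\sum\omega_m$, where $z_i$ and $dz_i$ have degree $1$ in the $i$-th variable and $\log z_i$ has degree $0$. The de Rham complex of $U_n$ is the direct sum of the part with $m=0$ and a remainder. The first part is independent of $n$. Its cohomology is the left-hand side, since $d/d\log z_i$ is surjective on polynomials and its kernel is the constants.

For $m\neq0$ choose $i$ with $m_i\neq0$, and let $\iota$ be contraction with $z_i\partial/\partial z_i$. In degree $m$ the operator $L=d\iota+\iota d$ equals $m_i$, plus $\partial/\partial\log z_i$ if $i\leq b$. Thus $L$ is invertible and $\iota L^{-1}$ is a contracting homotopy. On forms of bounded degree in the logarithms, its norm grows at most polynomially in $|m|$.

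Multiplying a coordinate by a constant of small valuation, of either sign, maps $U_n$ into $U_{n+1}$. So the terms $\omega_m$ of a form on $U_{n+1}$ decrease exponentially on $U_n$, and the homotopies can be summed there. Restriction from $U_{n+1}$ to $U_n$ is therefore zero on the cohomology of the remainder. Hence the remainder does not contribute to $R\Gamma(U)=R\varprojlim R\Gamma(U_n)$.
\end{proof}

\section{The punctured tube}

{\bf 3.1. Models and frames.} A {\it model} is a regular projective flat $\cO_K$-scheme $\cX$, with geometrically connected generic fiber and reduced special fiber $Y$, together with a simple normal crossings divisor $D=\sum D_i$ containing $Y$. It is a model of $X=\cX-D$, and also of $X_{\Kb}$. We call $D_i$ {\it vertical} if it lies in $Y$. We make unramified extensions of $K$ freely, and assume that the $D_i$ stay irreducible under them. A morphism of models is a map $g:\cX'\to\cX$ over $\cO_K\subset\cO_{K'}$ with $g(X')\subset X$. Thus $g^*D_i=\sum a_{ij}D'_j$.

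A {\it frame} is a closed embedding $\cX\subset P\otimes\cO_K$, where $P$ is a smooth separated $\mathbb{Z}_p$-scheme equipped with

i) a relative simple normal crossings divisor $\sum H_i$ such that $H_i|_{\cX}=D_i$;

ii) a lifting $F:P\to P$ of the absolute Frobenius such that $F^*H_i=pH_i$;

iii) a function $t$, whose divisor is the sum of the $H_i$ with $D_i$ vertical, such that $F^*t=t^p$.

\noindent The function $t|_{\cX}$ has divisor $Y$, so it is a uniformizer $\pi$ of $K$. A morphism of frames over $g$ is a map $h:P'\to P$ which extends $g$, commutes with $F$ and satisfies $h^*H_i=\sum a_{ij}H'_j$.

\begin{lemma}\label{frames}
a) Every model has a frame.

b) Given $g:\cX'\to\cX$ and frames $P'$, $P$, there is a frame $P''$ of $\cX'$ with morphisms $P''\to P'$ over the identity and $P''\to P$ over $g$.
\end{lemma}
\begin{proof}
a) Each $\cO(D_i)$ is a difference of very ample bundles. So $\cX$ embeds in a product $Q$ of projective spaces carrying line bundles $L_i$ that restrict to $\cO(D_i)$. Since $\cO(Y)$ is trivial, we may change one vertical $L_i$ to make the product of the vertical ones trivial. Let $P$ be the total space of $\bigoplus L_i$ over $Q$, and embed $\cX$ by the canonical sections of the $\cO(D_i)$. Let $H_i$ be the zero locus of the $i$-th fiber coordinate and $t$ the product of the vertical fiber coordinates. Let $F$ raise all homogeneous and fiber coordinates to the $p$-th power.

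b) Let $P''\to P'\times P$ classify systems of isomorphisms $w_i:\cO(\sum_ja_{ij}H'_j)\simeq\cO(H_i)$ that match the canonical sections. In terms of local equations $t_i$, $t'_j$ of the divisors, we adjoin units $w_i$ subject to $t_i=w_i\prod_j(t'_j)^{a_{ij}}$. Since $\sum H_i$ has normal crossings, $P''$ is smooth over $P'$. Pull back $H'_j$ and $t'$, let $F$ act by $w_i\mapsto w_i^{\otimes p}$, and embed $\cX'$ using the equalities $g^*D_i=\sum a_{ij}D'_j$.
\end{proof}

{\bf 3.2.} Fix a frame. The {\it tube} of a closed subset $Z\subset Y$ is the open subspace of the rigid variety $P_{K_0}^{an}$ formed by the integral points that reduce into $Z$. Let $\cT_Z$ be this tube with the $H_i$ removed, and let $X_Z$ be the part of $X^{an}$ that reduces into $Z$. Write $\cT=\cT_Y$. Since $\cX$ is proper, $X_Y=X^{an}$.

Adjoin the variable $u=\log t$. Sending $u$ to $\log\pi$ defines a morphism of spaces $X_Z\to\cT_Z[u]$.

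\begin{proposition}\label{tube}
If $Z$ is a union of components of $Y$, then
$$H^*(\cT_Z[u])\otimes_{K_0}K\simeq H^*(X_Z).$$
\end{proposition}
\begin{proof}
We work over $K$. We shall cover $\cT_Z$ by pieces to which Lemma \ref{poincare} applies.

{\sf Coordinates.} Let $y\in Y$ be a closed point. Choose equations $t_1,\dots,t_b$ of the $H_i$ through $y$, the first $a$ being vertical, so that $t=t_1\cdots t_a$. Add functions $t_{b+1},\dots,t_n$ to obtain a regular system of parameters of $\cX$ at $y$. The element $t-\pi$ vanishes on $\cX$. It is not in the square of the maximal ideal of $P\otimes\cO_K$ at $y$, because $\{t_1=0\}$ is smooth over $\cO_K$. As $\cX$ is regular, its ideal has generators $t-\pi,s_1,\dots,s_c$ which complete $t_1,\dots,t_n$ to a regular system of parameters. Then $(t_i,s_j)$ are \'etale coordinates over $\cO_K$ on an affine neighborhood of $y$, in which
$$\cX=\{t=\pi,\ s=0\}.$$
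By the \v Cech spectral sequence it is enough to treat the parts of $\cT_Z$ and $X_Z$ lying over an affine open set with such coordinates.

For $\Sigma\subset\{1,\dots,a\}$ let $V_\Sigma$ be the affinoid generic fiber of $\{s=0,\ t_i=0\ (i\in\Sigma)\}$. \'Etale maps lift uniquely through nilpotent thickenings. Hence the formal completion along this subscheme is a product, compatibly with all the coordinates. On generic fibers this gives
\begin{equation}\label{product}
\{v(s_j)>0\ \mbox{for all } j,\ \ v(t_i)>0\ \mbox{for } i\in\Sigma\}\;\simeq\; V_\Sigma\times(\mbox{open unit polydisk}).
\end{equation}

{\sf Boxes.} Fix a rational $\epsilon$ with $0<3a\epsilon<v(\pi)$. A {\it box} is a subset of $\cT_Z$ obtained by confining each of $v(t_1),\dots,v(t_a)$ to one of the intervals
$$[0,2\epsilon),\quad(\epsilon,2\epsilon),\quad(\epsilon,\infty),\quad(2\epsilon,\infty),$$
where the last interval is used for at least one component of $Z$. A non-empty intersection of boxes is a box. The boxes form a finite admissible covering of the set where $v(t_i)>2\epsilon$ for some component of $Z$, and these sets exhaust $\cT_Z$ admissibly as $\epsilon\to0$. So it suffices to compare one box with its intersection with $X^{an}$.

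Let $\Sigma$ be the set of indices whose interval is unbounded, numbered so that the first interval is $(2\epsilon,\infty)$. Let $V\subset V_\Sigma$ be defined by the conditions on the $t_i$ with $i\notin\Sigma$, including $t_i\neq0$ for $a<i\leq b$. The product $g$ of the $t_i$ with $i\leq a$, $i\notin\Sigma$, is invertible on $V$. In (\ref{product}) replace the coordinate $t_1$ by $t$. The box becomes the subset of $V\times\Gm^\Sigma\times\mathbb{A}^c$ given by $v(s_j)>0$, by the lower bounds on $v(t_i)$ for $i\in\Sigma-\{1\}$, and by
$$v\Big(t\,g^{-1}\prod_{i\in\Sigma-\{1\}}t_i^{-1}\Big)>2\epsilon .$$
Its intersection with $X^{an}$ is the slice $t=\pi$, $s=0$.

By the choice of $\epsilon$, these inequalities hold over all of $V$ when $t=\pi$, $v(s_j)>0$ and $v(t_i)=3\epsilon$ for $i\in\Sigma-\{1\}$. Lemma \ref{poincare} therefore applies both to the box with $\log t$ adjoined and to the slice. It identifies the cohomology of each with
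$$H^*(V)\otimes\bigwedge\langle dt_i/t_i:\ i\in\Sigma-\{1\}\rangle,$$
compatibly with restriction.
\end{proof}

\section{Construction of Frobenius and monodromy on $\Pi_r^{DR}$}

{\bf 4.1. Two self-maps.} Keep the frame. The map $F$, combined with $\sigma$ on the constants, preserves every $\cT_Z$. Extend it to $\cT[u]$ by $F^*u=pu$. Let $\tau$ be the automorphism of $\cT[u]$ which is the identity on $\cT$ and satisfies $\tau^*u=u+v(\pi)$. Then
\begin{equation}\label{relation}
F\circ\tau=\tau^p\circ F.
\end{equation}

{\bf 4.2. Fiber functors.} Let $x\in X(\Kb)$ have reduction $y$, which we may assume to be $k$-rational. Then $\cT_y$ is a product of open disks and punctured open disks. Let $G_y$ be the group generated by the units of the local ring of $P\otimes W(k)$ at $y$ and the equations $t_1,\dots,t_b$ of the $H_i$ through $y$. The logarithm of a unit is analytic on $\cT_y$. Hence $\log f$ makes sense on
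$$\cT_y^{\log}=\cT_y[\log t_1,\dots,\log t_b]$$
for every $f\in G_y$, and this space does not depend on the choice of the $t_i$. It maps to $\cT[u]$ by $u\mapsto\log t$. Both self-maps lift to it:
$$F^*\log f=\log F^*f,\qquad \tau^*\log f=\log f+v(f(x)).$$
Relation (\ref{relation}) persists, since $F^*f/f^p$ is a unit.

By Lemma \ref{poincare}, $\cT_y^{\log}$ has the cohomology of a point. By Lemma \ref{equiv}, every unipotent connection $E$ on $\cT[u]$ becomes trivial on it. Let $\omega_x(E)$ be the $K_0$-space of horizontal sections of $E$ over $\cT_y^{\log}$. Evaluation at $x$, with $\log f\mapsto\log f(x)$, identifies $\omega_x(E)\otimes\Kb$ with the fiber at $x$ of $E|_{X^{an}}$.

Kiehl's theorem [Ki] states that $H^*(X)\simeq H^*(X^{an})$ for every smooth variety over $K$. Together with Proposition \ref{tube} and Lemma \ref{equiv}, it shows that $X$, $X^{an}$ and $\cT[u]\otimes K$ have the same unipotent connections of level $r$. Restricting the functors $\omega$ to level $r$, we conclude that
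$$\Pi_r(X;x,x')=Mor(\omega_x,\omega_{x'})\otimes_{K_0}\Qur$$
is a $\Qur$-form of $\Pi_r^{DR}(X;x,x')$.

Pull-back of sections gives bijections $F^*:\omega_x(E)\to\omega_x(F^*E)$ and $\tau^*:\omega_x(E)\to\omega_x(\tau^*E)$. Define operators on $\Pi_r$ by
$$(\psi\gamma)_E=(F^*)^{-1}\gamma_{F^*E}\,F^*,\qquad(\theta\gamma)_E=(\tau^*)^{-1}\gamma_{\tau^*E}\,\tau^*.$$
They respect composition and change of $r$. The first is $\sigma^{-1}$-linear, the second is linear, and $\psi\theta=\theta^p\psi$. We call $(\Pi_r,\psi,\theta)$ the {\it structure} on $X$. A morphism of varieties is {\it compatible} if it respects the structures. In Section 5 we shall put $\phi=\psi^{-1}$ and $N=-\log\theta$.

{\bf 4.3. Functoriality.} We use the following theorem ([dJ], Theorem 6.5). {\it Let $U$ be a dense open subset of the generic fiber of an integral proper flat $\cO_K$-scheme ${\cal Z}$. There are a model $(\cX,D)$ over a finite extension of $K$ and a surjection $\cX\to{\cal Z}$ under which the preimage of $U$ is $\cX-D$.} By Nagata's compactification theorem, every irreducible variety over $\Kb$ is therefore the image of a proper morphism from a variety with a model.

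We also use a consequence of 1.2:

$(*)$ if $X''\to X'$ is surjective and compatible, and the composite $X''\to X'\to X$ is compatible, then $X'\to X$ is compatible.

\begin{lemma}\label{functor}
Every $\Kb$-morphism $X'\to X$ of varieties with framed models is compatible. In particular, the structure depends neither on the frame nor on the model.
\end{lemma}
\begin{proof}
Suppose first that the morphism comes from a morphism of frames $h$. Then $h^*t=w\,(t')^e$, where $e$ is the ramification index of $K'/K$ and $w$ is a unit with $F^*w=w^p$. On $\cX'$ this unit is the constant $\pi/(\pi')^e$. So a power of $w$ equals $1$ on $Y'$, and $\log w$ is analytic on $\cT'$. Put $h^*u=eu'+\log w$, and put $h^*\log f=\log h^*f$ on the spaces of 4.2. These maps commute with $F$, with $\tau$, with restriction to the varieties and with evaluation at points. This gives compatibility.

Lemma \ref{frames} b) and $(*)$ now settle the case of a morphism of models. In general, apply de Jong's theorem to the graph of $X'\to X$ and its closure in the product of the models, taken over a common field. We obtain a surjection $X''\to X'$ such that $X''\to X'$ and $X''\to X$ both extend to models. Apply $(*)$ again.
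\end{proof}

{\bf 4.4. Descent.} Let $X$ be any smooth connected variety over $\Kb$. Choose proper surjections $f:X_0\to X$ and $(p_1,p_2):X_1\to X_0\times_XX_0$, where $X_0$ has a model and $X_1$ is a finite disjoint union of varieties with models.

\begin{lemma}\label{descent}
The linear category $\Pi^{DR}_r(X)$ has the following presentation. Its objects are the points of $X$. Its generators are the morphisms of $\Pi^{DR}_r(X_0)$. The relations are those of $\Pi^{DR}_r(X_0)$, the equalities $p_{1*}\gamma=p_{2*}\gamma$ for $\gamma$ in $\Pi^{DR}_r(X_1)$, and $I^r=0$.
\end{lemma}
\begin{proof}
We work over $\mathbb{C}$ and prove the statement for the spans of the topological groupoids, before dividing by $I^r$. It suffices to see that the two categories have the same modules. A module over the presented category is a family of vector spaces $(L_x)_{x\in X}$ whose pull-back to $X_0$ is a local system, the two induced local systems on $X_1$ being equal. They are then equal on $X_0\times_XX_0$, because a proper surjection is a topological quotient map.

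Fix $x$ and let $Z=f^{-1}(x)$. Restriction to $\{z\}\times Z$ shows that the local system on $Z$ is the constant system $L_x$. This trivialization extends to a neighborhood that deformation retracts to $Z$, and so to $f^{-1}(U)$ for some neighborhood $U$ of $x$. Its two pull-backs to the fiber product agree near $Z\times Z$. By properness they agree everywhere after shrinking $U$. Thus it trivializes the family over $U$. Since $f$ is a quotient map, the transition functions are locally constant, and so are morphisms of modules. Hence the modules are exactly the local systems on $X$.
\end{proof}

Use the same presentation with $\Pi_r(X_0)$ and $\Pi_r(X_1)$ to define a $\Qur$-linear category $\Pi_r(X)$. Presentations commute with extension of scalars, so this is a form of $\Pi_r^{DR}(X)$. By Lemma \ref{functor}, $\psi$ and $\theta$ preserve the relations. We obtain a structure on $X$ for which $f$ is compatible.

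Given $X'\to X$ and such choices for both varieties, apply de Jong's theorem to a component of $X'_0\times_XX_0$ that maps onto $X'_0$. Lemma \ref{functor} and $(*)$ show that $X'\to X$ is compatible. Taking the identity map, we see that the structure is independent of all choices. A Galois conjugate of a framed model is a framed model, so the structure is also compatible with Galois conjugation.

\section{The Monodromy Conjecture for $\Pi_r$}

{\bf 5.1. Curves.} Wherever $\psi$ is bijective and $\theta$ is unipotent we put
$$\phi=\psi^{-1},\qquad N=-\log\theta.$$
The relation $\psi\theta=\theta^p\psi$ becomes $N\phi=p\phi N$.

For a framed model, $H_1(X)=I/I^2$ is dual to $H^1(\cT[u])$, and $\psi$, $\theta$ are the transposes of $F^*$, $\tau^*$. For $\Gm$ take the model $\mathbb{P}^1_{\mathbb{Z}_p}$, embedded as $\{t=p\}$ in $P=\mathbb{P}^1\times\mathbb{A}^1$, with $F(z,t)=(z^p,t^p)$. The class $dz/z$ spans $H^1$. Thus $H_1(\Gm)$ is pure of weight $-2$, with $N=0$.

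\begin{lemma}\label{curve}
Let $X$ be a proper curve with a model. On $H_1(X)$ the operator $\psi$ is bijective and $\theta$ is unipotent. The module $H_1(X)$ is pure of weight $-1$, and its weights lie in $\{0,-1,-2\}$. The intersection form pairs weight $i$ only with weight $-2-i$.
\end{lemma}
\begin{proof}
Put $H=H^1(\cT[u])$. We may assume that the nodes of $Y$ are rational. Let $Y_i$ be the components, $g_i$ their genera, and $\beta$ the first Betti number of the dual graph $\Gamma$. Then $\dim H=2\beta+2\sum g_i$.

At a node $y\in Y_i\cap Y_j$, Lemma \ref{poincare} shows that $H^1(\cT_y[u])$ is the line spanned by $dt_j/t_j=-dt_i/t_i$. It has weight $2$, and $\tau^*$ is trivial on it. The first de Rham cohomology of the unpunctured tube of $Y_i$ is by definition $H^1_{rig}(Y_i)$. It has dimension $2g_i$, and it has weight $1$ by Weil's theorem. There is an exact sequence
\begin{equation}\label{residues}
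0\to H^1_{rig}(Y_i)\to H^1(\cT_{Y_i}[u])\to\bigoplus_{y\in Y_i}H^1(\cT_y[u])\to K_0,
\end{equation}
where $y$ runs over the nodes and the last map is the sum of the coefficients of the $dt_j/t_j$. Indeed, by Proposition \ref{tube}, over $K$ this is the classical residue sequence of the wide open curve $X_{Y_i}$ ([CI], Ch.~I, \S1). The covering of $\cT$ by the $\cT_{Y_i}$ gives a second exact sequence
$$0\to H^1(\Gamma,K_0)\to H\to\bigoplus_iH^1(\cT_{Y_i}[u])\to\bigoplus_yH^1(\cT_y[u]).$$

It follows that $F^*$ is bijective and $\tau^*$ is unipotent on $H$, and that the weights lie in $\{0,1,2\}$. Moreover $\dim H^{(0)}=\beta$ and $\dim H^{(1)}=2\sum g_i$, whence $\dim H^{(2)}=\beta$. A class in $H^{(2)}$ is determined by its residues at the nodes. For purity it remains to show that a class fixed by $\tau^*$ has no residues.

The operator $\tau^*-1$ is surjective on $\cO[u]$ with kernel $\cO$. So a fixed class comes from a class $\eta\in H^1(\cT)$. By (\ref{product}) and Lemma \ref{poincare}, the coefficient of $dt_i/t_i$ in $\eta|_{\cT_{Y_i}}$ is a constant over each coordinate chart. Any two charts overlap on $Y_i$, so this constant $\rho_i$ depends only on $i$. At a node of $Y_i\cap Y_j$ we have $\eta=\rho_i\,dt_i/t_i+\rho_j\,dt_j/t_j$, which becomes $(\rho_j-\rho_i)\,dt_j/t_j$ in $H^1(\cT_y[u])$. By (\ref{residues}), $\rho$ is a harmonic function on the finite connected graph $\Gamma$. Hence it is constant, and the residues vanish.

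Finally, suppose the genus is positive. The kernel of $H_1^{\otimes2}\to I^2/I^3$ is the line spanned by the surface relation, that is, by the tensor inverse to the intersection form. This line is $\phi$-stable, so it has a single weight $w$, and the form pairs weight $i$ with weight $w-i$. The weights of $H_1$ are symmetric about $-1$, so $w=-2$.
\end{proof}

{\bf 5.2. The weight filtration.} Let $X$ be smooth and connected, and let $r\geq2$. Put $J=\ker(j_*:\Pi_r(X)\to\Pi_r(\overline X))$. Let $W_0=\Pi_r$. For $n>0$ let $W_{-n}$ be spanned by the products of $a$ elements of $I$ and $b$ elements of $J$, in any order, with $a+2b\geq n$. This filtration is finite, multiplicative, and stable under $\psi$ and $\theta$. It is independent of $j$ and functorial, since every morphism extends to suitable compactifications and the fundamental group is a birational invariant of smooth proper varieties. For proper $X$ we have $W_{-n}=I^n$.

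Composition with an element that maps to $1\in\Pi_1$ identifies the spaces $gr^W$ for different end points. The identification does not depend on the element, so it commutes with $\psi$ and $\theta$. We may therefore work in the algebra of loops at a general point.

The algebra $gr^W$ is generated by $I/(I^2+J)=H_1(\overline X)$ in degree $1$ and by the image of $M=J/(IJ+JI)$ in degree $2$. By the theorems of de Jong and Lefschetz, there are a proper curve $X'$ with a model and a map $X'\to\overline X$ that is surjective on $H_1$.

The space $M$ is spanned by the elements $\gamma_B-1$, where $\gamma_B$ is a loop around a component $B$ of $\overline X-X$. Choose an open set $U\subset\overline X$ which meets $B$, meets no other component, and on which $B$ has an equation $f$. The analog of $M$ for $U-B\subset U$ is spanned by $\gamma_B-1$ alone. It maps to $M$, and $f_*$ identifies it with $H_1(\Gm)$. Thus $M$ is a quotient of a sum of copies of $H_1(\Gm)$.

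Let $A$ be the free associative algebra on $H_1(X')$ in degree $1$ and these copies of $H_1(\Gm)$ in degree $2$. We have constructed surjections
\begin{equation}\label{free}
A_n\longrightarrow gr^W_{-n}
\end{equation}
that commute with $\psi$ and $\theta$.

{\bf 5.3. Proof of Theorem 1.} By 5.1, $\psi$ is bijective and $\theta$ is unipotent on $A_n$. The same then holds on $gr^W_{-n}$ and on $\Pi_r$. So $\phi$ and $N$ are defined, and $N$ is a derivation because $\theta$ is multiplicative. The module $A_n$ is pure of weight $-n$, with weights in $[-2n,0]$. Only the purity of its quotient is left to prove.

The algebra $\mathbb{Q}[\pi_1(X(\mathbb{C}),x)]/I^r$ has a functorial mixed Hodge structure, which is compatible with the product and induces the usual one on $H_1$ [Ha]. The map (\ref{free}) is built from products and morphisms of varieties. So its kernel $R$, tensored with $\Kb\simeq\mathbb{C}$, comes from a rational Hodge substructure of $A_n$.

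Polarize the Hodge structure $A_n$ by the orthogonal sum of the tensor products of the intersection form and the standard form on $H_1(\Gm)$. A polarization is non-degenerate on every Hodge substructure, hence on $R$. By Lemma \ref{curve} it pairs Frobenius weight $-n+i$ only with Frobenius weight $-n-i$. Therefore
$$\dim R^{(-n+i)}=\dim R^{(-n-i)}.$$
The same equality of dimensions follows for $gr^W_{-n}=A_n/R$. The map $N^i$ between these two weight spaces of $gr^W_{-n}$ is surjective, since it is so for $A_n$. Hence it is bijective, and Theorem 1 is proved.

\section{Proof of Theorem B}

{\bf 6.1. Proof of Theorem 2.} Let $V=\Pi_r(X;x,x')$. The weights of $gr^W_{-n}$ lie in $[-2n,0]$, so $V^{(-2a)}\subset W_{-a}$. We can thus define
$$V^{(0)}\longrightarrow\bigoplus_{a\geq0}(gr^W_{-a})^{(-2a)},\qquad\gamma\mapsto(N^a\gamma\bmod W_{-a-1})_a .$$
This map is triangular with respect to $W_\bullet$. Its diagonal entries are the maps $N^a:(gr^W_{-a})^{(0)}\to(gr^W_{-a})^{(-2a)}$, which are bijective by purity. So it is an isomorphism.

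Let $C_r$ be the preimage of $(1,0,0,\dots)$. It is the only element of $V^{(0)}$ over $1\in\Pi_1$ such that
\begin{equation}\label{condition}
N^aC_r\in W_{-a-1}\qquad(a\geq1).
\end{equation}
By uniqueness, the $C_r$ are fixed by $\phi$ and are compatible with change of $r$, with morphisms and with Galois conjugation. They are compatible with composition too, since Leibniz's rule shows that products inherit (\ref{condition}).

On $\overline X$ we have $W_{-a-1}=I^{a+1}$. There, (\ref{condition}) for all $r$ says exactly that $N^aC_{a+1}=0$ for all $a\geq1$. To finish, we check that $j_*$ is injective in weight $0$. All weights are non-positive, and $J/(IJ+JI)$ has only the weight $-2$ by 5.2. Hence $J^{(0)}=I^{(0)}J^{(0)}+J^{(0)}I^{(0)}$. As $I$ is nilpotent, $J^{(0)}=0$. This proves Theorem 2.

{\bf 6.2. Formal properties.} Let $X$, $x$, $x'$ be defined over $K$. Each $N^aC$ is invariant under $Gal(\Kb/K)$, so $C_{x,x'}=\exp(\ell N)C$ is defined over $K$. Property 4) is clear. Properties 1) and 3) follow from 6.1, because $\exp(\ell N)$ is multiplicative and functorial. Since $C_{x,x}=1$, the element $C_{x,x'}$ is invertible. For proper $X$ we have
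$$(d/d\ell)^r\exp(\ell N)C_{r+1}=\exp(\ell N)N^rC_{r+1}=0,$$
which is 6).

For tensor products, consider $E\boxtimes G$ on $X\times X$ and pass from $(x,x)$ to $(x',x')$ through $(x',x)$. By 3), the first step acts as $C_{x,x'}(E)\otimes1$ and the second as $1\otimes C_{x,x'}(G)$. By 1), and by 3) for the diagonal, their composite is $C_{x,x'}(E\otimes G)$. The unit is preserved since $C_1=1$. Duals are preserved by naturality with respect to $E^*\otimes E\to\cO$.

{\bf 6.3. Property 2).} By 1), it suffices to show that for $x'$ near $x$ the map $C_{x,x'}(E)$ is given by the local horizontal sections of $E$ at $x$.

Suppose first that $X$ has a model. For $x'$ near $x$, the two points have the same reduction and the same valuations $v(t_i)$. Then $\omega_x=\omega_{x'}$, with the same actions of $F$ and $\tau$. The identity of this functor is fixed by $\phi$ and killed by $N$, so it equals $C_{x,x'}$. It sends $s(x)$ to $s(x')$ for every $s\in\omega_x(E)$. These sections are analytic and horizontal on $X$ near $x$, because the functions $\log t_i$ are analytic there.

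In general take $f:X_0\to X$ as in 4.4. The fibers of $f$ have points of bounded degree, and a $p$-adic field has finitely many extensions of each degree. So there is a finite extension $L$, over which $f$ is defined, such that $X(K)\subset f(X_0(L))$. The assertion holds for $f^*E$ in a neighborhood of each point of $X_0(L)$ over $x$. The map $X_0(L)\to X(L)$ is proper, so these neighborhoods cover the preimage of a neighborhood of $x$. Now apply 3).

{\bf 6.4. Property 5).} By 3) we may take $X=\Gm$ and $f=z$, with the frame of 5.1. The connection $E$ extends to $\cT$ by the same formula. For every $x$, the sections $e_{-1}$ and $s=e_0-(\log z)e_{-1}$ form a basis of $\omega_x(E)$. The element $C$ fixes $e_{-1}$ and sends $s$ to $s+\lambda e_{-1}$, with $\lambda\in\Qur$. The isomorphism $E\to F^*E$ given by $e_0\mapsto e_0$, $e_{-1}\mapsto pe_{-1}$ takes $s$ to $F^*s$. Hence $\psi C=C$ gives $\sigma(\lambda)=p\lambda$. Comparing valuations, we get $\lambda=0$.

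For an integer $n$ we have $\exp(nN)=\theta^{-n}$. Since $\tau^*E=E$ and $\tau^*s=s-v(z(x))e_{-1}$ in $\omega_x(E)$, the element $\theta^{-n}C$ sends $s$ to
$$s+n\big(v(z(x))-v(z(x'))\big)e_{-1}.$$
This is a polynomial identity in $n$, so it holds with $n$ replaced by $\ell$. Evaluating at $x$ and $x'$ we find
$$C_{x,x'}(e_0)=e_0+\big(Log\,z(x)-Log\,z(x')\big)e_{-1}.$$
Theorem B is proved.

\begin{thebibliography}{KH2}
\bibitem[Be]{Be} A. Besser, {\it Coleman integration using the Tannakian formalism}, Math. Ann. 322 (2002).
\bibitem[Bet]{Bet} L. A. Betts, {\it Local constancy of pro-unipotent Kummer maps}, arXiv:2203.03701.
\bibitem[BL]{BL} L. A. Betts, D. Litt, {\it Semisimplicity of the Frobenius action on $\pi_1$}, arXiv:1912.02167.
\bibitem[Co]{Co} R. Coleman, {\it Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. 69 (1982).
\bibitem[CI]{CI} R. Coleman, A. Iovita, {\it The Frobenius and monodromy operators for curves and abelian varieties}, Duke Math. J. 97 (1999).
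\bibitem[De]{De} P. Deligne, {\it Le groupe fondamental de la droite projective moins trois points}, in Galois groups over $\mathbb{Q}$, MSRI Publ. 16 (1989).
\bibitem[DN]{DN} F. D\'eglise, W. Nizio\l, {\it On $p$-adic absolute Hodge cohomology and syntomic coefficients, I}, Comment. Math. Helv. 93 (2018).
\bibitem[dJ]{dJ} A. J. de Jong, {\it Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
\bibitem[EY]{EY} V. Ertl, K. Yamada, {\it Rigid analytic reconstruction of Hyodo--Kato theory}, arXiv:1907.10964.
\bibitem[GK]{GK} E. Gro\ss e-Kl\"onne, {\it Frobenius and monodromy operators in rigid analysis, and Drinfel'd's symmetric space}, J. Algebraic Geom. 14 (2005).
\bibitem[Ha]{Ha} R. Hain, {\it The geometry of the mixed Hodge structure on the fundamental group}, Proc. Sympos. Pure Math. 46, Part 2 (1987).
\bibitem[KL]{KL} E. Katz, D. Litt, {\it $p$-adic iterated integration on semistable curves}, arXiv:2202.05340.
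\bibitem[Ki]{Ki} R. Kiehl, {\it Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES 33 (1967).
\bibitem[KH1]{KH1} M. Kim, R. Hain, {\it A De Rham--Witt approach to crystalline rational homotopy theory}, arXiv:math/0105008.
\bibitem[KH2]{KH2} M. Kim, R. Hain, {\it The Hyodo--Kato isomorphism for rational homotopy types}, arXiv:math/0210281.
\bibitem[Vo]{Vo} V. Vologodsky, {\it Hodge structure on the fundamental group and its application to $p$-adic integration}, arXiv:math/0108109.
\bibitem[Ya]{Ya} K. Yamada, {\it Hyodo--Kato theory with syntomic coefficients}, arXiv:2005.05694.
\end{thebibliography}

\end{document}
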